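\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\FEt}{\mathbf{F\acute{E}t}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\title{Failure of purity along tubes for \'etale coverings of rigid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

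\begin{document}

\begin{abstract}
We show that Zariski--Nagata purity and Hartogs' extension theorem fail for finite \'etale coverings of smooth rigid spaces in positive residue characteristic, if the subset removed is the tube of a codimension two subset of the special fiber. The complement of an arbitrarily small open ball in the closed unit bidisc has finite \'etale coverings which do not extend to the bidisc, even as ramified coverings, and every finite group is a quotient of the kernel of the map on fundamental groups. The coverings are explicit. We also check that the result is sharp in two respects: coverings extend in codimension three, and in characteristic zero coverings of bounded degree extend across small enough balls.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed non-archimedean field whose residue field $k$ has characteristic $p>0$. The purity theorem of Zariski and Nagata says that removing a closed subset of codimension at least two from a regular scheme does not change its finite \'etale coverings. In complex geometry one may remove much larger sets. For example, a covering of a spherical shell in $\mb{C}^d$ with $d\geqslant 2$ extends to the ball, because $S^{2d-1}$ is simply connected. This is the counterpart for coverings of Hartogs' theorem on holomorphic functions.

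In rigid geometry the two statements lead to the same question. Let $\mf{X}$ be an admissible formal scheme over $\cO_K$ with smooth generic fiber $X$, let $Z\subseteq \mf{X}_k$ be a closed subset of codimension at least two, and write $X_Z=(\mf{X}\setminus Z)_\eta$ for the complement of the tube of $Z$. \emph{Is the restriction functor}
\begin{equation}\label{eq:res}
\FEt_X\to \FEt_{X_Z}
\end{equation}
\emph{an equivalence?} The basic case is the origin in $\mb{A}^2_k$. Then $X$ is the closed unit bidisc $\D^2$, and $X_Z$ is the `sphere' $\Sigma_1$, where for $r\in|K^\times|$ with $r\leqslant 1$ we put
\[
\Sigma_r=\{(x,y)\in \D^2\,:\,\max(|x|,|y|)\geqslant r\}.
\]

The known results point to a positive answer. Holomorphic and meromorphic functions extend from $\Sigma_1$ to $\D^2$, by the extension theory of Bartenwerfer and L\"utkebohmert (see \cite{Lut76,Lut22}). In particular, \eqref{eq:res} is fully faithful. In characteristic zero, finite \'etale coverings extend across \emph{analytic} subsets of codimension two (see \cite[Chapter III, \S2.1]{Andre} and \cite[\S2]{Hansen}, which build on \cite{Lut93}). Finally, if $\mf{X}$ is smooth, then tame coverings of $X$ and $X_Z$ come from the special fiber \cite{AHLS}, so \eqref{eq:res} is an equivalence on tame coverings by the classical theorem. To our knowledge, the question has remained unanswered for wildly ramified coverings. These can behave in a way which has no complex analogue already in dimension one.

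\begin{example}[Abhyankar's covering]\label{ex:abhyankar}
Let $c\in K$ satisfy $|p|<|c|^2<1$. The function $u=c(w+w^{-p})$, a variant of the maps introduced in \cite{Abhyankar}, defines a finite \'etale covering of the closed unit disc by the annulus $|c|^{1/p}\leqslant |w|\leqslant |c|^{-1}$. The covering is connected, but its restriction to the circle $|u|=1$ is not.
\end{example}

Our main result is that the answer to the question is negative, however small the hole.

\begin{thm}[See Theorem~\ref{thm:main}]\label{thm:intro-main}
For every $r$, the map $\pi_1(\Sigma_r)\to\pi_1(\D^2)$ is surjective, and every finite group is a quotient of its kernel. If $q>1$ is a power of $p$ with $|q|<r^4$, then $\Sigma_r$ has a connected finite \'etale covering of degree $2(q+1)$ which is not the restriction of any finite morphism to $\D^2$.
\end{thm}

The construction has two steps. We first pull back a covering like the one in Example~\ref{ex:abhyankar} along $u=xy$, obtaining a finite \'etale covering $V$ of the whole bidisc. The reduction of $V$ consists of several sheets glued along the two coordinate axes. Removing the origin separates the axes, and this creates loops: one can pass to another sheet along one axis and return along the other. In the second step we unwind these loops. The resulting covering is trivial on each half of the shell, and a Laurent series computation shows that holomorphic functions cannot distinguish its sheets (Proposition~\ref{prop:functions}). The surfaces obtained in this way are analogues of the non-fillable pseudoconcave surfaces of Rossi \cite{Rossi}. Unlike those, they are finite \'etale over the standard shell.

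The failure is not specific to the bidisc.

\begin{cor}[See Corollary~\ref{cor:general}]
Let $\mf{X}$ be a non-empty affine admissible formal scheme whose generic fiber is smooth of pure dimension $d\geqslant 2$. Every closed subset of $\mf{X}_k$ of codimension at least two is contained in a closed subset $Z$ of codimension two for which \eqref{eq:res} is not an equivalence.
\end{cor}

We also obtain a non-zero flat vector bundle on $\Sigma_r$ with finite monodromy and with no non-zero holomorphic sections (Corollary~\ref{cor:bundle}).

If $K$ has characteristic $p$, then one can take $q=p$ in Theorem~\ref{thm:intro-main} for all $r$. In characteristic zero the degree has to grow as the hole shrinks.

\begin{prop}[See Proposition~\ref{prop:thick}]
Suppose that $K$ has characteristic zero. For every $n$ there is an $r_n>0$ such that for $r\leqslant r_n$ every finite \'etale covering of $\Sigma_r$ of degree $n$ extends to a finite \'etale covering of $\D^2$.
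\end{prop}

The codimension in Theorem~\ref{thm:intro-main} cannot be increased either.

\begin{thm}[See Theorem~\ref{thm:codim3}]\label{thm:intro-codim3}
If $Z$ has codimension at least three, then \eqref{eq:res} is an equivalence.
\end{thm}

Thus three is the exact threshold for purity along tubes. We include Theorem~\ref{thm:intro-codim3} to complete the answer, and claim no novelty for its method. The proof follows the classical way of extending coherent sheaves by reduction to Levi's theorem on meromorphic functions; see \cite{Siu} for complex spaces and \cite{Lut22} for rigid spaces. It spends one dimension on this reduction, which is why it does not apply in codimension two.

We do not determine for which individual subsets $Z$ of codimension two the functor \eqref{eq:res} is an equivalence. The subsets in our examples are cut out by two equations, and the construction uses this. It would be interesting to know whether purity fails along every subset of codimension two when $\mf{X}$ is affine.

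\subsection*{Notation and Conventions}
\begin{itemize}
\item The field $K$ is algebraically closed and complete for a non-trivial absolute value. It has characteristic $0$ or $p$. All radii lie in $|K^\times|$.
\item Rigid spaces are meant in the sense of \cite{BGR}. We write $\D^n=\Sp T_n$ for the closed unit polydisc, $\D(b)$ for the closed disc of radius $b$, and $\partial\D$ for the circle $|t|=1$.
\item By the \emph{identity theorem} we mean that a section of a vector bundle on a connected smooth rigid space is zero if it vanishes on a non-empty admissible open subset.
\item A formal scheme denoted by $\mf{X}$ is admissible over $\cO_K$, and its generic fiber $X$ is smooth of pure dimension $d$. The \emph{codimension} of a closed subset $Z\subseteq\mf{X}_k$ is $d-\dim Z$. For $Z\subseteq \mb{A}^n_k$, the notation $\D^n_Z$ refers to the model $\widehat{\mb{A}}^n=\Spf\cO_K\langle z_1,\ldots,z_n\rangle$.
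\item We write $\FEt_X$ for the category of finite \'etale coverings of $X$ and $\pi_1(X)$ for the associated profinite group. Base points are omitted.
\end{itemize}

\section{Extension of sections}\label{s:prelims}

This section recalls, with proofs, the standard extension properties of sections of vector bundles that we need.

\subsection{The continuity principle}

\begin{lem}\label{lem:continuity}
Let $B$ be a connected smooth rigid space, $B_0\subseteq B$ a non-empty affinoid open, and $\mc{F}$ a vector bundle on $B\times\D$. A section of $\mc{F}$ over $B\times\partial\D$ whose restriction to $B_0\times\partial\D$ extends to $B_0\times \D$ extends uniquely to $B\times\D$.
\end{lem}

\begin{proof}
Suppose that $B$ is affinoid. Then $\mc{F}$ is a direct summand of a free module, so we may assume that $\mc{F}=\cO$. The section is a Laurent series $\sum f_jt^j$ with $f_j\in\cO(B)$. For $j<0$ the function $f_j$ vanishes on $B_0$, hence on $B$. The general case follows by moving along chains of connected affinoid opens of $B$.
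\end{proof}

\subsection{Hartogs' theorem along tubes}

\begin{lem}\label{lem:noether}
Suppose that $\mf{X}$ is affine and non-empty, that $d\geqslant 2$, and that $Z\subseteq\mf{X}_k$ has codimension at least two. There is a finite morphism $\varphi\colon\mf{X}\to\widehat{\mb{A}}^d$ which maps $Z$ into $\{z_1=z_2=0\}$. On generic fibers it is flat, and it maps each connected component of $X$ onto $\D^d$.
\end{lem}

\begin{proof}
Choose a Noether normalization of $\mf{X}_k$ adapted to the ideal of $Z$ \cite[Theorem~13.3]{Eisenbud}, and lift its coordinates. The lifted map is finite modulo a pseudo-uniformizer, and hence finite. Its generic fiber is a finite map between smooth spaces of pure dimension $d$. It is therefore flat, and the last claim follows.
\end{proof}

\begin{lem}\label{lem:hartogs}
If $Z\subseteq\mf{X}_k$ has codimension at least two and $\mc{F}$ is a vector bundle on $X$, then $\mc{F}(X)\to\mc{F}(X_Z)$ is bijective.
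\end{lem}

\begin{proof}
We may assume that $\mf{X}$ is affine and $Z\neq\emptyset$. Take $\varphi$ as in Lemma~\ref{lem:noether}, and let $Z_1\supseteq Z$ be the preimage of $\{z_1=z_2=0\}$. Comparing Laurent expansions shows that every function on $\{|z_1|=1\}\cup\{|z_2|=1\}$ lies in $T_d$. Since $\varphi_*\mc{F}$ is a direct summand of a free module, the composition
\[
\mc{F}(X)\to\mc{F}(X_Z)\to\mc{F}(X_{Z_1})
\]
is bijective. In particular the first map is injective. This proves injectivity for all pairs $(\mf{X},Z)$. Applying it to $(\mf{X}\setminus Z,Z_1\setminus Z)$ shows that the second map is injective, so both are bijective.
\end{proof}

\begin{cor}\label{cor:ff}
If $Z$ has codimension at least two, then \eqref{eq:res} is fully faithful. So is the restriction functor $\FEt_{\D^2}\to\FEt_{\Sigma_r}$, and $\pi_1(\Sigma_r)\to\pi_1(\D^2)$ is surjective.
\end{cor}

\begin{proof}
A morphism of coverings is a homomorphism of vector bundles which respects the algebra structures, so the first claim follows from Lemma~\ref{lem:hartogs}. The shell $\Sigma_r$ is connected and contains $\Sigma_1$. By the identity theorem, the conclusion of Lemma~\ref{lem:hartogs} therefore holds for $\Sigma_r\subseteq\D^2$ as well. This gives the second claim, which implies the third.
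\end{proof}

\section{Coverings which do not extend}\label{s:main}

In this section we construct the coverings announced in the introduction and determine the functions on them.

\subsection{Statement of the main result}

\begin{thm}\label{thm:main}
Let $r\in|K^\times|$ with $r\leqslant 1$.
\begin{enumerate}[(a)]
\item Let $q>1$ be a power of $p$ with $|q|<r^4$. There is a connected finite \'etale covering $Y\to\Sigma_r$ of degree $2(q+1)$ such that $\cO(Y)$ does not separate the points of any fiber. In particular, $Y$ is not the restriction of a finite morphism to $\D^2$.
\item Every finite group is a quotient of the kernel of the surjection $\pi_1(\Sigma_r)\to\pi_1(\D^2)$.
\end{enumerate}
\end{thm}

For the rest of the section we fix $r$, a power $q>1$ of $p$ with $|q|<r^4$, and an element $c\in K$ with
\begin{equation}\label{eq:c}
|q|^{1/2}<|c|<r^2.
\end{equation}

\subsection{Coverings of the disc with disconnected boundary}

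Let $m\geqslant 1$, and let $a_1,\ldots,a_m\in\cO_K$ have distinct images in $k$. Put
\[
P(w)=\prod_{i=1}^m(w-a_i),\qquad u(w)=c\left(w+P(w)^{-q}\right),\qquad C=\{w\in\mb{P}^1\,:\,|u(w)|\leqslant 1\}.
\]

\begin{lem}\label{lem:curve}
The space $C$ is a connected smooth affinoid, and $u\colon C\to\D$ is finite \'etale of degree $mq+1$. For $|c|<s\leqslant 1$, the preimage of $\{s\leqslant|u|\leqslant 1\}$ is the disjoint union of the $m+1$ non-empty annuli
\[
A_0(s)=\left\{\frac{s}{|c|}\leqslant|w|\leqslant\frac1{|c|}\right\},\qquad
A_i(s)=\left\{|c|^{1/q}\leqslant|w-a_i|\leqslant\left(\frac{|c|}{s}\right)^{1/q}\right\}\quad(1\leqslant i\leqslant m).
\]
\end{lem}

\begin{proof}
If $|w|>1$ then $|u|=|c||w|$. If $|w-a_i|<1$ then $|u|=|c||w-a_i|^{-q}$. At all other points $|u|\leqslant|c|$. This gives the description of the annuli, and shows that
\[
C=\{|w|\leqslant|c|^{-1},\ |w-a_i|\geqslant|c|^{1/q}\text{ for all }i\}.
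\]
So $C$ is a closed disc with $m$ disjoint open discs removed, and it is connected. The rational function $u$ has degree $mq+1$, so $C\to\D$ is finite and flat of this degree. Finally,
\[
u'=c\left(1-qP'P^{-q-1}\right).
\]
If $|w|>1$ then $|qP'P^{-q-1}|<1$. At a point of $C$ with $|w|\leqslant 1$ we have $|P'|\leqslant 1$ and $|P|\geqslant|c|^{1/q}$, so $|qP'P^{-q-1}|\leqslant|q||c|^{-2}<1$ by \eqref{eq:c}. Thus $u'$ has no zero on $C$.
\end{proof}

The annulus $A_0(s)$ maps isomorphically onto its image. Coverings of proper curves with such an exterior sheet are constructed in \cite{OpenAI}; we only need the elementary case above.

\subsection{Unwinding the loops}

\begin{construction}\label{const:Y}
Let $\Gamma$ be a finite group generated by $\gamma_1,\ldots,\gamma_m$, and put $\gamma_0=1$. Consider the affinoid
\[
V=\{(x,y,w)\in\D^2\times C\,:\,xy=u(w)\}.
\]
By Lemma~\ref{lem:curve}, it is finite \'etale of degree $mq+1$ over $\D^2$. The preimage $V_r$ of $\Sigma_r$ is covered by the two affinoids $V^x=\{|x|\geqslant r\}$ and $V^y=\{|y|\geqslant r\}$. On their intersection we have $|u(w)|\geqslant r^2>|c|$. Therefore
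\[
V^x\cap V^y=\Omega_0\sqcup\ldots\sqcup\Omega_m,
\]
where $\Omega_i$ is the part on which $w\in A_i(r^2)$. We glue $V^x\times\Gamma$ to $V^y\times\Gamma$ by identifying $(v,\gamma)$ with $(v,\gamma_i\gamma)$ for $v\in\Omega_i$. The result is a right $\Gamma$-torsor $Y\to V_r$. The composition $Y\to\Sigma_r$ is finite \'etale of degree $(mq+1)|\Gamma|$.
\end{construction}

The restriction of $Y$ to $\Sigma_1$ is the output of the same construction for $r=1$, with the same $q$ and $c$. The next lemma is the main point. It says that two functions which match on one component of the overlap match on all of them.

\begin{lem}\label{lem:match}
Suppose that $r=1$, and let $F\in\cO(V^x)$ and $G\in\cO(V^y)$. If $F=G$ on $\Omega_i$ for one $i$, then $F=G$ on $\Omega_j$ for every $j$.
\end{lem}

\begin{proof}
On $V^x$ we have $|x|=1$ and $y=u(w)/x$, so $(x,w)$ identifies $V^x$ with $\partial\D\times C$. In the same way, $(y,w)$ identifies $V^y$ with $\partial\D\times C$. We may thus write
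\[
F=\sum_{n\in\mb{Z}}f_nx^n,\qquad G=\sum_{n\in\mb{Z}}g_ny^n,\qquad f_n,g_n\in\cO(C).
\]
In the coordinates $(x,w)$ we have $\Omega_j=\partial\D\times A_j(1)$, and there $G=\sum g_nu^nx^{-n}$. Hence $F=G$ on $\Omega_j$ if and only if the identities
\begin{equation}\label{eq:match}
u^nf_n=g_{-n}\quad\text{and}\quad f_{-n}=u^ng_n\qquad(n\geqslant 0)
\end{equation}
hold on $A_j(1)$. Both sides of each identity are functions on the connected smooth curve $C$. So if \eqref{eq:match} holds on $A_i(1)$, then it holds on $C$, and in particular on every $A_j(1)$.
\end{proof}

\begin{prop}\label{prop:functions}
Every function on $Y$ is $\Gamma$-invariant. The spaces $V$, $V_r$ and $Y$ are connected.
\end{prop}

\begin{proof}
Each connected component of $Y$ maps onto the connected space $\Sigma_r$, so it meets the preimage of $\Sigma_1$. By the identity theorem, we may therefore assume that $r=1$ when proving the first claim.

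A function on $Y$ is then a collection of functions $F_\gamma\in\cO(V^x)$ and $G_\gamma\in\cO(V^y)$ with $F_\gamma=G_{\gamma_i\gamma}$ on $\Omega_i$ for all $\gamma$ and $i$. By Lemma~\ref{lem:match}, all of these equalities hold on $\Omega_0$. Comparing the one for $i$ with the one for $0$ gives $G_{\gamma_i\gamma}=G_\gamma$ on $\Omega_0$, and hence on the connected space $V^y$. Since the $\gamma_i$ generate $\Gamma$, the function $G_\gamma$ is independent of $\gamma$. Then $F_\gamma$ is independent of $\gamma$ on $\Omega_0$, and hence on $V^x$. This proves the first claim.

The space $V_1$ is the union of two connected affinoids which meet, so it is connected. It meets every connected component of $V$ and of $V_r$, so these are connected too. Finally, an idempotent function on $Y$ is $\Gamma$-invariant, so it comes from $V_r$ and is constant.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
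(a) Apply Construction~\ref{const:Y} with $m=1$ and $\Gamma=\mb{Z}/2$. By Proposition~\ref{prop:functions}, the space $Y$ is connected, and no function separates two points in the same $\Gamma$-orbit. A space finite over $\D^2$ is affinoid, so its functions separate points. It therefore cannot contain $Y$ as an open subspace.

(b) The map is surjective by Corollary~\ref{cor:ff}. Let $N$ be its kernel, let $\Gamma$ be a finite group, and apply Construction~\ref{const:Y} to a set of generators of $\Gamma$. The open subgroup $\pi_1(V_r)\subseteq\pi_1(\Sigma_r)$ is the preimage of $\pi_1(V)\subseteq\pi_1(\D^2)$. So we have an exact sequence
\[
1\to N\to\pi_1(V_r)\to\pi_1(V)\to 1.
\]
The connected torsor $Y$ gives a surjection $\pi_1(V_r)\to\Gamma$. Let $\Gamma_0$ be the image of $N$, which is a normal subgroup of $\Gamma$. Then $Y/\Gamma_0$ extends to a finite \'etale covering of the affinoid $V$, so functions on $Y/\Gamma_0$ separate points. These functions are $\Gamma$-invariant by Proposition~\ref{prop:functions}. Hence $\Gamma_0=\Gamma$.
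\end{proof}

\begin{cor}\label{cor:general}
Suppose that $\mf{X}$ is affine and non-empty and that $d\geqslant 2$. Let $Z_0\subseteq\mf{X}_k$ be closed of codimension at least two. There exist a closed subset $Z\supseteq Z_0$ of codimension two and a finite \'etale covering of $X_Z$ which is not the restriction of a finite morphism to $X$.
\end{cor}

\begin{proof}
Choose $\varphi$ for $Z_0$ as in Lemma~\ref{lem:noether}, and let $Z$ be the preimage of $\{z_1=z_2=0\}$. Then $X_Z=\varphi^{-1}(\Sigma_1\times\D^{d-2})$. Let $Y\to\Sigma_1$ be given by Construction~\ref{const:Y} with $\Gamma\neq 1$, and let $Y_X$ be its pullback to $X_Z$. Since $\cO(X)$ is a finite projective $T_d$-module, we have
\[
\cO(Y_X)=\cO(Y\times\D^{d-2})\otimes_{T_d}\cO(X).
\]
Every function on $Y\times\D^{d-2}$ is $\Gamma$-invariant, by Proposition~\ref{prop:functions} applied to the slices $Y\times\{z\}$. So functions on $Y_X$ do not separate points, and we conclude as before.
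\end{proof}

\begin{cor}\label{cor:bundle}
There is a non-zero vector bundle $\mc{E}$ on $\Sigma_r$ with an integrable connection which becomes trivial on a finite \'etale covering, such that $H^0(\Sigma_r,\mc{E})=0$. In particular, $\mc{E}$ has no coherent extension to $\D^2$.
\end{cor}

\begin{proof}
Take $\Gamma\neq 1$ of order prime to $p$, and let $f\colon Y\to\Sigma_r$ be the projection. Let $\mc{E}\subseteq f_*\cO_Y$ be the kernel of the operator which averages over $\Gamma$. It is a non-zero horizontal direct summand, and it becomes trivial on a Galois closure of $f$. By Proposition~\ref{prop:functions} it has no non-zero sections. On the other hand, a coherent sheaf on $\D^2$ is generated by its global sections.
\end{proof}

\begin{rem}
The construction makes sense over any complete subfield of $K$ containing $c$ and the $a_i$. For instance, with $r=m=1$, $a_1=0$, $c=p$ and $q=p^3$, it gives a covering of the sphere over $\mb{Q}_p$ which does not extend to the bidisc even over $\mb{C}_p$.
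\end{rem}

\section{Coverings which extend}\label{s:positive}

We now prove the two results which limit the scope of Theorem~\ref{thm:main}.

\subsection{Small holes in characteristic zero}

In this subsection $K$ has characteristic zero. We use the following theorem of Dwork and Robba \cite{DR} (see also \cite[\S2]{Lut93}): \emph{for every $n$ there is a radius $b_n\leqslant 1$ such that every finite \'etale covering of $\D$ of degree $n$ is trivial over $\D(b_n)$.} Fix a radius $r_n<b_n$.

\begin{lem}\label{lem:family}
Let $B$ be a reduced affinoid, let $Y\to B\times\D$ be finite \'etale of degree $n$, and let $Y_0$ be its restriction to $B\times\{0\}$. Then over $B\times\D(r_n)$ the covering $Y$ is isomorphic to $Y_0\times\D(r_n)$.
\end{lem}

\begin{proof}
Let $I\to B\times\D$ be the finite \'etale covering which parametrizes isomorphisms $Y_0\times\D\to Y$. The identity is a section of $I$ over $B\times\{0\}$. By \'etaleness, it lifts uniquely to a homomorphism of $\cO(B)\langle t\rangle$-algebras $\sigma\colon\cO(I)\to\cO(B)[[t]]$.

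For $\beta\in B$, the covering $I$ is trivial over $\{\beta\}\times\D(b_n)$. So the specialization of $\sigma$ at $\beta$ comes from a section over this disc. Writing $\sigma(h)=\sum h_jt^j$, we get $|h_j(\beta)|b_n^j\leqslant\|h\|_{\sup}$ for all $j$ and $\beta$. The supremum norm is a Banach norm on the reduced affinoid algebra $\cO(B)$ \cite[Theorem~6.2.4/1]{BGR}. Hence $\sigma$ takes values in $\cO(B\times\D(r_n))$, and defines the required section of $I$.
\end{proof}

\begin{prop}\label{prop:thick}
If $r\leqslant r_n$, then every finite \'etale covering $Y\to\Sigma_r$ of degree $n$ extends to a finite \'etale covering of $\D^2$.
\end{prop}

\begin{proof}
Let $B=\{r\leqslant|x|\leqslant r_n\}$, so that $B\times\D\subseteq\Sigma_r$. By Lemma~\ref{lem:family}, the restriction of $Y$ to $B\times\D(r_n)$ is pulled back from a covering $Y_0$ of $B$. Choose $y_0\in K$ with $|y_0|=r_n$. The disc $\D\times\{y_0\}$ lies in $\Sigma_r$, so $Y$ is trivial over $\D(r_n)\times\{y_0\}$. This set contains $B\times\{y_0\}$, and therefore $Y_0$ is trivial.

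Thus $Y$ is trivial over $B\times\D(r_n)$, and by symmetry over $\D(r_n)\times B$. These two affinoids have connected intersection $B\times B$. So $Y$ is trivial over their union $\Sigma_r\cap\D(r_n)^2$, and can be glued to a trivial covering of $\D(r_n)^2$.
\end{proof}

\subsection{Common denominators}\label{ss:denominators}

From now on the characteristic of $K$ is arbitrary. By a \emph{standard open} of $\D^n$ we mean a subset $\D^n[Q]=\{|Q|=1\}$, where $Q\in\cO_K[z_1,\ldots,z_n]$ has non-constant reduction. It is a connected smooth affinoid which depends only on the reduction of $Q$. Its supremum norm is multiplicative and restricts to the Gauss norm on $T_n$. A non-zero function on a standard open has constant absolute value on a smaller standard open, so it is invertible there. It follows that a coherent sheaf on a standard open is free on a smaller one.

Let $Z\subseteq\mb{A}^n_k$ be closed, and suppose that $\D^n[Q]\subseteq\D^n_Z$. After a substitution $z_i\mapsto z_i+z_n^{N_i}$ ($i<n$), we may take $Q$ to be monic in $z_n$. We then say that $Q$ is \emph{in good position}. In this case
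\[
\psi=(z_1,\ldots,z_{n-1},Q)\colon\D^n\to\D^{n-1}\times\D
\]
is finite and free, with a basis consisting of powers of $z_n$. We write $t$ for the last coordinate on the target. The image $Z'$ of $Z$ in $\mb{A}^{n-1}_k$ is closed of dimension $\dim Z$, and
\[
\psi^{-1}(\D^{n-1}\times\partial\D)=\D^n[Q],\qquad \psi^{-1}(\D^{n-1}_{Z'}\times\D)\subseteq\D^n_Z.
\]

The following is Levi's extension theorem (cf.\ \cite{Lut76}), in a form which treats many functions at once.

\begin{lem}\label{lem:levi}
Let $n\geqslant 2$, let $Z\subseteq\mb{A}^n_k$ have codimension at least two, and let $(h_\nu)$ be a family of meromorphic functions on $\D^n_Z$. Suppose that on every connected affinoid open of $\D^n_Z$ there is a non-zero function $b$ such that all the $bh_\nu$ are holomorphic. Then there is a non-zero $g\in T_n$ with $gh_\nu\in T_n$ for all $\nu$.
\end{lem}

\begin{proof}
The $h_\nu$ are all holomorphic on some standard open $\D^n[Q]\subseteq\D^n_Z$. Put $Q$ in good position, and let $R=T_{n-1}$. In the basis above we have $h_\nu=\sum_jh_{\nu j}z_n^j$ with $h_{\nu j}\in R\langle t,t^{-1}\rangle$.

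Choose a standard open $\Sp R_0\subseteq\D^{n-1}_{Z'}$, and let $b$ be a common denominator on $\psi^{-1}(\Sp R_0\times\D)$. Replacing $b$ by its norm, we may assume that $b\in R_0\langle t\rangle$. Then $bh_{\nu j}\in R_0\langle t\rangle$ for all $\nu$ and $j$. Let $L\supseteq R_0$ be the completed fraction field of $R$. By Weierstrass preparation, $b$ is the product of a unit of $L\langle t\rangle$ and a non-zero polynomial $\beta\in L[t]$. So no $\beta h_{\nu j}$ involves negative powers of $t$.

This condition is a system of homogeneous linear equations in the finitely many coefficients of $\beta$, and the equations have coefficients in $R$. Having a non-zero solution over $L$, the system has one over the fraction field of $R$, and hence over $R$. This gives a non-zero $g\in R[t]$ with $gh_{\nu j}\in R\langle t\rangle$ for all $\nu$ and $j$. So $gh_\nu$ agrees with an element of $T_n$ on $\D^n[Q]$. It then agrees with it on $\D^n_Z$, which is connected by Lemma~\ref{lem:hartogs}.
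\end{proof}

\subsection{Codimension three}

The next statement fails in codimension two, by Corollary~\ref{cor:bundle}.

\begin{prop}\label{prop:sections}
Let $d\geqslant 3$, let $Z\subseteq\mb{A}^d_k$ have codimension at least three, and let $\mc{F}$ be a vector bundle on $\D^d_Z$. Then the global sections of $\mc{F}$ generate it at some point.
\end{prop}

\begin{proof}
Choose a standard open $\D^d[Q]\subseteq\D^d_Z$ on which $\mc{F}$ is free, and put $Q$ in good position. The subset $Z'\subseteq\mb{A}^{d-1}_k$ has codimension at least two, so $W=\D^{d-1}_{Z'}$ is connected. The sheaf $\mc{G}=\psi_*\mc{F}$ is a vector bundle on
\[
H=(\D^{d-1}\times\partial\D)\cup(W\times\D),
\]
and we fix a basis of it over $\D^{d-1}\times\partial\D$. We have $\psi^{-1}(H)=\D^d_{Z_1}$, where $Z_1\supseteq Z$ is the preimage of $Z'\times\{0\}$ and has codimension at least three. By Lemma~\ref{lem:hartogs} applied to $\widehat{\mb{A}}^d\setminus Z$, we get $\mc{G}(H)=\mc{F}(\D^d_Z)$. So it suffices to show that $\mc{G}(H)$ generates $\mc{G}$ at some point.

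Using the basis, glue $\mc{G}|_{W\times\D}$ to a trivial bundle on the disc at infinity. This gives a vector bundle $\overline{\mc{G}}$ on $W\times\mb{P}^1$. Let $\mc{N}$ be the direct image of $\overline{\mc{G}}(N\cdot\infty)$ on $W$, which is coherent by Kiehl's theorem \cite{Kiehl}. Fix a standard open $U_0\subseteq W$. By GAGA over $\cO(U_0)$ \cite{Kopf}, we can take $N$ so large that $\mc{N}(U_0)$ generates $\mc{G}$ on $U_0\times\D$.

Restricted to $|t|=1$, a local section of $\mc{N}$ is a vector of Laurent series in $t$. Its coefficients define linear maps $\lambda_\nu\colon\mc{N}\to\cO_W$ which are jointly injective. In particular $\mc{N}$ is torsion free, say of rank $e$. We can choose $e$ of the $\lambda_\nu$ which together give an injection $\lambda\colon\mc{N}\to\cO_W^e$ with torsion cokernel. Let $\sigma_1,\ldots,\sigma_e$ be the meromorphic sections of $\mc{N}$ which $\lambda$ sends to the standard basis. On a connected affinoid open of $W$, any non-zero function killing the cokernel of $\lambda$ is a common denominator for the functions $\lambda_\nu(\sigma_a)$. By Lemma~\ref{lem:levi}, there is a non-zero $g\in T_{d-1}$ with $g\lambda_\nu(\sigma_a)\in T_{d-1}$ for all $\nu$ and $a$.

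Choose a standard open $U_1\subseteq U_0$ on which $\lambda$ is an isomorphism and $g$ is invertible. The $g\sigma_a$ form a basis of $\mc{N}(U_1)$, so they generate $\mc{G}$ on $U_1\times\D$. Their Laurent coefficients lie in $T_{d-1}$ and tend to zero in the supremum norm of $U_1$, which is the Gauss norm. They therefore define sections of $\mc{G}$ over all of $\D^{d-1}\times\partial\D$. These sections extend over $U_1\times\D$, and hence over $W\times\D$ by Lemma~\ref{lem:continuity}. So they lie in $\mc{G}(H)$.
\end{proof}

\begin{thm}\label{thm:codim3}
If $Z\subseteq\mf{X}_k$ has codimension at least three, then $\FEt_X\to\FEt_{X_Z}$ is an equivalence.
\end{thm}

\begin{proof}
Let $f\colon Y\to X_Z$ be finite \'etale. By Corollary~\ref{cor:ff}, it suffices to extend $Y$ locally on $\mf{X}$, and we may enlarge $Z$ as long as its codimension stays at least three. So we may assume that $\mf{X}$ is affine, that $d\geqslant 3$, and that $Z=\varphi^{-1}(\varphi(Z))$ with $\varphi$ as in Lemma~\ref{lem:noether}. Apply Proposition~\ref{prop:sections} to $\varphi_*f_*\cO_Y$. It shows that each connected component of $X$ has a point in $X_Z$ at which $B=\cO(Y)$ generates $f_*\cO_Y$.

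We treat one component of $X$ at a time, keeping the same notation. Then $A=\cO(X)$ is a regular domain, and $A=\cO(X_Z)$ by Lemma~\ref{lem:hartogs}. Choose $b_1,\ldots,b_n\in B$ which form a basis of $f_*\cO_Y$ at one point. The trace maps $B$ to $A$, and $\delta=\det(\Tr(b_ib_j))\in A$ is non-zero. Cramer's rule and the identity theorem give $\delta B\subseteq\sum Ab_i$. Since $B$ is torsion free over $A$, it is a finite $A$-algebra. Moreover $B[1/\delta]$ is free on the $b_i$ with invertible discriminant, and so it is \'etale over $A[1/\delta]$.

An element of $B[1/\delta]$ which is integral over $B$ is holomorphic on the smooth space $Y$. Hence $B$ is normal, and so is $Y'=\Sp B$. The map $Y\to Y'\times_XX_Z$ is a finite map of normal spaces, and it is an isomorphism over the locus $\delta\neq 0$, which is dense in both. It is therefore an isomorphism.

It remains to show that $Y'\to X$ is \'etale. If it is not, then by purity of the branch locus \cite[Tag 0BMB]{Stacks} its branch locus has dimension $d-1$. The image of this locus in $\D^d$ contains the zero set of a non-unit $h\in T_d$, and it does not meet $\D^d_{\varphi(Z)}$. But then $1/h\in T_d$ by Lemma~\ref{lem:hartogs}, a contradiction.
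\end{proof}

\end{document}
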